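# A shift of Mellin moments joins the massive and massless schemes: NNLL resummation of heavy-quark pair energies in $e^+e^-$ collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near its endpoint, the energy spectrum of a heavy quark has different logarithms in the massive and massless schemes. A resummation that covers both is known at NLL′ accuracy. We study the joint distribution of the quark and antiquark energies, with Mellin moments $N\ge M$, which contains that spectrum as the case $M=1$. At large $N$ and to all orders, it equals the massless-scheme result evaluated at the shifted moment $M+Nm^2/Q^2$, times a heavy-quark-loop factor and a remainder free of large logarithms. We compute the remainder at one loop and obtain an explicit NNLL formula for every hierarchy between $M$, $N$ and $Q^2/m^2$. We also match it to the massive scheme with exact mass dependence.

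## 1 Introduction

The energy of a heavy quark produced in $e^+e^-$ annihilation is the main source of information on heavy-flavour fragmentation. The energies of the quark and the antiquark can also be measured together. Their correlation tests factorization [1,2], and SLD has measured it for $B$ hadrons [3].

There are two ways to treat the quark mass $m$ at centre-of-mass energy $Q$. The massless scheme drops powers of $\xi=m^2/Q^2$ and resums $\log\xi$ with a perturbative fragmentation function [4,5]. Its soft logarithms are known to high accuracy [6–8]. The massive scheme keeps $\xi$ fixed and resums soft logarithms with time-like Wilson lines [9]. The two resummations disagree, because the limits $\xi\to0$ and $N\to\infty$ do not commute [10].

Formulae that interpolate between them at next-to-leading logarithmic (NLL) accuracy were given in [11,12]. Ghira, Mai and Marzani [13] added the $\mathcal O(\alpha_s)$ constants of both limits, reaching NLL′, and left NNLL as an open problem. A two-loop soft coupling for massive emitters has since been derived [14]. All these interpolating formulae concern a single measured variable. For two measured energies, threshold resummation is known in massless kinematics [6,15], and in related processes also when only one moment is large [16,17].

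Here we solve the interpolation problem for the two-particle distribution. Our main result is

$$
\tilde\sigma(N,M)=\tilde\sigma^{(n_f)}(N,\,M+\xi N)\;\Xi\;R ,\qquad N\gg1,\quad 1\le M\le N, \tag{1.1}
$$

at leading power in $\xi$ and $1/N$. The first factor is the massless-scheme double moment. The factor $\Xi=1+\mathcal O(\alpha_s^2)$ decouples heavy-quark loops from the soft function. Every perturbative coefficient of $\log R$ is a bounded function of $\xi N$ and $M$.

From Eq. (1.1) we derive an NNLL formula for all $M$. To our knowledge, it is the first resummation of the two-particle distribution that is uniform in the mass. Its $M=1$ case raises the result of [13] by one logarithmic order.

The closest precedent for the shift is the NLL mass-correction factor for inclusive jets in [11], where the moment variable appears rescaled by $m^2/Q^2$. Equation (1.1) identifies this variable as a moment of the recoiling antiquark's energy and controls the remainder at all orders. We use the fragmenting jet function of [18], extended to heavy quarks in [19], and the treatment of heavy-quark loops in [20–22]. The all-order statements rest on leading-power factorization arguments, at the level of rigour usual in perturbative QCD.

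Section 2 derives the factorization formula and its limits. Section 3 contains the one-loop calculation. Section 4 establishes Eq. (1.1) and the NNLL formula, and Sec. 5 concludes. The appendices give the anomalous dimensions and an independent check.

## 2 Heavy-quark pair energies in $e^+e^-$ collisions

We consider $e^+e^-\to h(p_1)+\bar h(p_2)+X(K)$, with total momentum $q$ and $x_i=2p_i\cdot q/Q^2$. The mass $m$ is the pole mass, and the other $n_l=n_f-1$ quarks are massless. We write $a=\alpha_s/(4\pi)$, and a bar on a number denotes multiplication by $e^{\gamma_E}$.

The double moment is

$$
\tilde\sigma(N,M)=\frac1{2\sigma_0}\int d\sigma\sum_{i\ne j}(-e_ie_j)\,x_i^{N-1}x_j^{M-1}. \tag{2.1}
$$

Here $\sigma_0$ is the massless Born cross section, and the sum runs over heavy quarks ($e=1$) and antiquarks ($e=-1$). For events with one heavy pair, this is the usual double moment of $d^2\sigma/dx_1dx_2$.

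The weights make the flavour sum rule exact. Since $\sum_{j\ne i}(-e_j)=e_i$, the function $\tilde\sigma(N,1)$ is the single-inclusive moment studied in [13]. Equation (2.1) is symmetric, so we take integers $N\ge M\ge1$, with $N\gg1$.

Momentum conservation gives

$$
1-x_1=\frac{2p_2\cdot K+K^2}{Q^2},\qquad 1-x_2=\frac{2p_1\cdot K+K^2}{Q^2}. \tag{2.2}
$$

Soft radiation therefore has weight $e^{-b\cdot K}$, with $b=2(Np_2+Mp_1)/Q^2$. Choose light-cone components with $p_1^+\simeq p_2^-\simeq Q$. For small $\xi$,

$$
b\cdot K\simeq\frac{NK^++\rho K^-}{Q},\qquad \rho=M+t,\qquad t=\xi N . \tag{2.3}
$$

This suggests the shift $M\to\rho$. The mass also changes the matrix elements, and $K$ need not be soft when $M$ is small, so the shift still has to be justified.

### 2.1 Factorization at large $N$

Virtual corrections at the scale $Q$ give the squared massless form factor $H$. Real radiation is restricted to $k^+\lesssim Q/N$ and $k^-\lesssim Q/M$. It falls into two overlapping classes.

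Radiation at rapidities comparable to or above that of $h$ has $k^-\lesssim\xi k^+\lesssim\xi Q/N\ll Q/M$. It does not feel the measurement of $x_2$, and it sees the recoiling system as a light-like Wilson line. Together with the virtual modes collinear to $h$, it builds the fragmentation function $D(N)$, as in the single-inclusive case [7,8].

Radiation at lower rapidities sees $h$ as a light-like Wilson line. Together with $\bar h$, it builds a jet with $s=(q-p_1)^2-m^2=Q^2(1-x_1)$, in which the tagged particle carries a light-cone fraction $z$. By Eq. (2.2), replacing $x_2^{M-1}$ by $z^{M-1}$ costs only $\mathcal O(\xi,1/N)$. This sector is thus the fragmenting jet function $G(s,z)$ of [18,19], with the mass kept.

The overlap is the matrix element of two light-like lines with only $k^+$ measured. We divide it out of $G$, following the "universal" prescription of [22]. It is scaleless except for heavy-quark loops. Channels in which a gluon or a light quark produces the leading particle are suppressed by $1/N$. Hence

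$$
\tilde\sigma(N,M)=H\,D(N)\,G(t,M),\qquad 
G(t,M)=\int_0^\infty ds\,e^{-Ns/Q^2}\int_0^1dz\,z^{M-1}G(s,z). \tag{2.4}
$$

Each factor depends on a common scale $\mu$, which we suppress. By boost invariance, $G$ depends on $N$ and $Q$ only through $N/Q^2=t/m^2$. Its anomalous dimension is that of the inclusive jet function, and is independent of $m$ and $M$ [19].

### 2.2 Limiting regimes

The function $G$ simplifies in three regimes. In each, the corrections at fixed order are powers of the small ratios times logarithms.

**(I) $tM\ll1$.** The mass is an infrared scale of the jet, and [18,19]

$$
G=\mathcal J(N,M)\,D(M), \tag{2.5}
$$

with a massless coefficient $\mathcal J$. This defines the massless scheme:

$$
\tilde\sigma^{(n_f)}(N,M)=H\,D(N)\,\mathcal J(N,M)\,D(M). \tag{2.6}
$$

Both $\mathcal J$ and $D$ are Mellin integrals and extend to real $M\ge1$. From three loops on there is flavour mixing, and $\mathcal JD$ must be read as a matrix product. The mixing vanishes at large $M$ and lies beyond NNLL.

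**(II) $M\gg1$ and $M\gg t$.** Radiation at or beyond the rapidity of $\bar h$ has $k^+\lesssim\xi Q/M\ll Q/N$. It does not feel the measurement of $x_1$, so the argument of Sec. 2.1 applies again with the two directions exchanged:

$$
G=S_m(\mu_M)\,D(M),\qquad \mu_M^2=\frac{Q^2}{\bar N\bar M}=\frac{m^2}{\bar t\bar M}. \tag{2.7}
$$

Here $S_m$ is the soft function of two light-like lines, with a quark of mass $m$ in the loops and both overlaps divided out. Its argument is its natural scale. For $m=0$ it becomes the massless function $S^{(n_f)}$, which is also the large-$M$ limit of $\mathcal J$.

When the real radiation is much softer than $m$, heavy-quark loops can be integrated out [20,21]. Modes with $k_T\sim m$ are uniform in rapidity. They therefore give an exponent linear in the rapidity interval they occupy, with a universal coefficient $F$:

$$
\begin{aligned}
D(M)&=C_m\,\bar M^{F}\,S_f(m/\bar M), && M\gg1,\\
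S_m(\mu_M)&=C_S\,(\mu_M^2/m^2)^{F}\,S^{(n_l)}(\mu_M), && \mu_M\ll m .
\end{aligned} \tag{2.8}
$$

The quantities $C_m$, $C_S$ and $F$ depend only on $m$ and $\mu$. The soft fragmentation function $S_f$ [7] belongs to the $n_l$-flavour theory. At $\mu=m$, one has $C_S=1+\mathcal O(a^2)$ and [20,21]

$$
F=F_0+\mathcal O(a^3),\qquad F_0=-\tfrac{224}{27}\,C_FT_F\,a^2(m). \tag{2.9}
$$

**(III) $t\gg1$.** In the rest frame of $\bar h$, all real radiation has energy $\lesssim m/t$, whatever the value of $M$. Heavy-quark effective theory gives $G=C\,W$, where the matching coefficient $C$ does not depend on $M$.

The function $W$ is the $n_l$-flavour correlator of a time-like and a light-like Wilson line, with weight $e^{-b\cdot K}$. By dimensional analysis and rescaling invariance of the light-like direction, it depends only on $m/t$, $\mu$ and

$$
\kappa=M/t .
$$

The vector $b$ is time-like for every $\kappa\in[0,\infty)$, so $W$ is finite and continuous there. At $\kappa=0$ it is the heavy-quark jet function of [23]. For $\kappa\to\infty$, the argument of regime (II) gives

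$$
W\to S^{(n_l)}(\mu_M)\,S_f(m/\bar M). \tag{2.10}
$$

Comparing Eq. (2.10) with Eqs. (2.7) and (2.8) for $M\gg t\gg1$ fixes $C$. Therefore

$$
G=C_mC_S\,\bar t^{\,-F}\,W\qquad (t\gg1,\ \text{any } M). \tag{2.11}
$$

On the line $M=1$, the limits (I) and (III) have been verified at two loops [22].

## 3 Momentum-space calculation

We need the difference between $G$ and its massless-scheme approximation at one loop. The one-loop $G(s,z)$ itself is known [19]. The following derivation gives the difference directly and needs no virtual integrals.

In the quasi-collinear limit [24], one emission gives $s=[k_T^2+(1-z)^2m^2]/[z(1-z)]$. Set

$$
P(z)=\frac{1+z^2}{1-z},\qquad s_0=m^2\,\frac{1-z}{z},\qquad \nu=\frac N{Q^2},\qquad w=\nu s_0=t\,\frac{1-z}{z}.
$$

In $4-2\epsilon$ dimensions, the Laplace transform of the real emission at fixed $z$ is $2aC_F(\mu^2e^{\gamma_E})^\epsilon X(\nu,m)/\Gamma(1-\epsilon)$, with

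$$
X(\nu,m)=\int_{s_0}^\infty\frac{ds}{s}\,e^{-\nu s}\,
\frac{P(z)-\epsilon(1-z)-2m^2/s}{[z(1-z)(s-s_0)]^{\epsilon}} . \tag{3.1}
$$

The real contributions to $D$ and $\mathcal J$ are $X(0,m)$ and $X(\nu,0)$. The virtual correction is the same in $G$ and $D$, and is scaleless in $\mathcal J$. Only $X(\nu,m)-X(0,m)-X(\nu,0)$ therefore survives in $G-\mathcal JD$.

The first term is finite at fixed $z$. With the exponential integrals $E_n(w)=\int_1^\infty du\,u^{-n}e^{-uw}$, it is

$$
X(\nu,m)=\frac{U}{1-z},\qquad U=(1+z^2)E_1(w)-2zE_2(w). \tag{3.2}
$$

The other two terms are

$$
\begin{aligned}
X(\nu,0)&=[z(1-z)]^{-\epsilon}\,[P-\epsilon(1-z)]\,\Gamma(-\epsilon)\,\nu^\epsilon,\\
X(0,m)&=[z(1-z)s_0]^{-\epsilon}\,\Gamma(1-\epsilon)\Big\{[P-\epsilon(1-z)]\,\Gamma(\epsilon)-\frac{2z}{1-z}\,\Gamma(1+\epsilon)\Big\}.
\end{aligned} \tag{3.3}
$$

Their poles cancel, leaving

$$
X(\nu,0)+X(0,m)=\frac{U_0}{1-z},\qquad U_0=-(1+z^2)\log\bar w-2z . \tag{3.4}
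$$

As $z\to1$, the difference $U-U_0$ is $\mathcal O(w\log w)$. It is thus integrable against $1/(1-z)$, and no $\delta(1-z)$ term is generated. We obtain

$$
G-\mathcal JD=aC_F\,\Delta(t,M)+\mathcal O(a^2),\qquad
\Delta=2\int_0^1dz\,\frac{z^{M-1}}{1-z}\,(U-U_0). \tag{3.5}
$$

For $M=1$ the $z$ integral can be done. With $u=s/m^2$, use

$$
E_1(w)+\log\bar w=\int_0^{w/t}\frac{du}{u}(1-e^{-tu}),\qquad 1-E_2(w)=\frac wt\int_{w/t}^\infty\frac{du}{u^2}(1-e^{-tu}).
$$

Exchanging the order of integration gives

$$
\Delta(t,1)=\int_0^\infty\frac{du}{u}\,(1-e^{-tu})\left[4\log\Big(1+\frac1u\Big)+\frac{1+2u}{(1+u)^2}\right]. \tag{3.6}
$$

This is the large-$N$ Mellin transform of the recoil-mass terms in the momentum-space result of [13]. It includes the two functions $F_1$ and $F_2$ dropped there, which do not vanish at $t\sim1$.

## 4 NNLL resummation

### 4.1 The shift of moments to all orders

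Let $\mu_s^2=Q^2/(\bar N\bar\rho)$, with $\rho=M+t$. Define $\Xi$ and $R$ by

$$
\Xi=\frac{S_m(\mu_s)}{S^{(n_f)}(\mu_s)},\qquad G(t,M)=\mathcal J(N,\rho)\,D(\rho)\;\Xi\;R(t,M). \tag{4.1}
$$

With Eq. (2.4), this gives Eq. (1.1). The factor $\Xi$ is independent of $\mu$, since ultraviolet divergences do not depend on $m$. So is $R$, since $G$ and $\mathcal JD$ have the same anomalous dimension at any moment. We can therefore expand in the $n_l$-flavour coupling at a scale of our choice:

$$
\log R=C_F\sum_{n\ge1}a^n(m/\bar\rho)\;r_n(t,M). \tag{4.2}
$$

**We now show that each $r_n$ is bounded for $t>0$ and $M=1,2,\dots$.**

Suppose that $|r_n|\to\infty$ along some sequence. For each $M$, the function $r_n$ is continuous in $t$, so $\lambda=\max(|\log t|,\log M)$ must diverge. Pass to a subsequence on which

$$
\frac{\log t}{\lambda}\to\tau,\qquad \frac{\log M}{\lambda}\to\eta,\qquad \eta\ge0,\quad\max(|\tau|,\eta)=1 .
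$$

At fixed order, all logarithms grow at most like powers of $\lambda$. Any correction that falls exponentially in $\lambda$ can therefore be dropped. There are three cases.

1. **$\eta=0$ and $\tau=-1$.** Both $tM$ and $t/M$ fall exponentially. Equation (2.5) holds, the shift is negligible, and $\Xi\to1$. Hence $r_n\to0$.

2. **$\eta>0$ and $\tau<\eta$.** Both $1/M$ and $t/M$ fall exponentially. Equation (2.7) holds, the shift is negligible, and $\mathcal J\,\Xi\to S_m$. Again $r_n\to0$.

3. **$\tau\ge\eta$, which forces $\tau=1$.** Now $1/t$, $1/\rho$ and $\mu_s/m$ all fall exponentially. Applying Eq. (2.8) at the moment $\rho$ gives
$$
\mathcal J(N,\rho)D(\rho)\,\Xi=C_mC_S\,\bar t^{\,-F}\,S^{(n_l)}(\mu_s)\,S_f(m/\bar\rho).
$$
The prefactor is the same as in Eq. (2.11), so
$$
R=\frac{W}{S^{(n_l)}(\mu_s)\,S_f(m/\bar\rho)} . \tag{4.3}
$$
Once the coupling is evaluated at $m/\bar\rho$, the coefficients of this ratio depend only on $\kappa$. They are continuous on $[0,\infty)$, because $\rho=t(1+\kappa)$ keeps the denominator finite at $\kappa=0$. By Eq. (2.10), the coefficients of its logarithm vanish as $\kappa\to\infty$. They are therefore bounded.

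The three cases are exhaustive, and each contradicts $|r_n|\to\infty$. This establishes the claim.

All large logarithms of the massive problem are thus contained in $\tilde\sigma^{(n_f)}(N,\rho)\,\Xi$. The remainder enters like a matching constant: N$^k$LL accuracy needs only $r_1,\dots,r_{k-1}$.

### 4.2 The one-loop remainder

The factor $\Xi$ has no one-loop term. By Eq. (3.4), the shift $M\to\rho$ changes $\mathcal JD$ by

$$
2aC_F\int_0^1dz\,\frac{z^{M-1}(z^t-1)}{1-z}\,U_0 .
$$

We subtract this from Eq. (3.5) and use $w$ as the integration variable, so that $z=t/(t+w)$. The result is

$$
\boxed{\;r_1(t,M)=2\int_0^\infty\frac{dw}{w}\,z^M\,V,\qquad
V=(1+z^2)\big[E_1(w)+z^t\log\bar w\big]+2z\big[z^t-E_2(w)\big].\;} \tag{4.4}
$$

At this order, boundedness can be proved without Sec. 4.1. We have $E_2(w)\le e^{-w}\le z^t\le1$, and hence $1-z^t\le w$. Bernoulli's inequality gives $z^{1+t}\le1/(1+w)$. We also use $0\le E_1+\log\bar w\le w$ and $1-E_2\le w(1+E_1)$. Together these imply

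$$
z^M|V|\le
\begin{cases}
2w\,\big[2+|\log\bar w|+E_1(w)\big], & w\le1,\\[4pt]
2E_1(w)+\dfrac{2(1+\log\bar w)}{1+w}, & w\ge1 .
\end{cases} \tag{4.5}
$$

The right-hand side is independent of $t$ and $M$, and is integrable against $dw/w$. So $r_1$ is uniformly bounded, and limits may be taken under the integral.

Since $z^M\le1/(1+Mw/t)$, we find $r_1\to0$ whenever $t/M\to0$. For $t\to\infty$ at fixed $\kappa$, we find $r_1\to r_\infty(\kappa)$, where

$$
r_\infty(\kappa)=4\int_0^\infty\frac{dw}{w}\,e^{-\kappa w}\Big[E_1(w)-E_2(w)+e^{-w}(1+\log\bar w)\Big]. \tag{4.6}
$$

Differentiating leaves elementary Laplace transforms:

$$
(1+\kappa)\,r_\infty'(\kappa)=\frac4\kappa-\Big(\frac8\kappa+\frac4{\kappa^2}\Big)\log(1+\kappa). \tag{4.7}
$$

Integrating with $r_\infty(\infty)=0$ gives

$$
r_\infty(\kappa)=4\left[\frac{\pi^2}6-\mathrm{Li}_2\Big(\frac{\kappa}{1+\kappa}\Big)+\frac{\log(1+\kappa)}{\kappa}\right],\qquad r_\infty(0)=4+\frac{2\pi^2}{3}. \tag{4.8}
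$$

Appendix B rederives this function from the massive eikonal current.

### 4.3 The resummed exponent

It remains to resum the first two factors of Eq. (1.1). Write the non-singlet time-like anomalous dimension as

$$
\gamma(\rho)=-A\log\bar\rho+B+\hat\gamma(\rho),
$$

where $\hat\gamma$ vanishes at large $\rho$. The evolution equations are

$$
\begin{aligned}
\frac{d\log H}{d\log\mu^2}&=A\log\frac{Q^2}{\mu^2}-2B-f, &\qquad
\frac{d\log D(\rho)}{d\log\mu^2}&=\gamma(\rho),\\
\frac{d\log S_f}{d\log\mu^2}&=g-A\log\frac{\bar\rho\mu}{m}, &
\frac{d\log\mathcal J}{d\log\mu^2}&=A\log\frac{\mu^2}{\mu_s^2}+f-\hat\gamma(\rho).
\end{aligned} \tag{4.9}
$$

The first three are standard, with the coefficients listed in Appendix A. The last follows from the $\mu$ independence of Eq. (2.6).

We use the known one-loop boundary values [4,7,18]:

$$
\begin{aligned}
H\big|_{\mu=Q}&=1+aC_F\big(\tfrac{7\pi^2}{3}-16\big), &\qquad \mathcal J\big|_{\mu=\mu_s}&=1+aC_F\,j(\rho),\\
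S_f\big|_{\mu=m/\bar\rho}&=1-aC_F\,\tfrac{5\pi^2}{6}, & (D/S_f)\big|_{\mu=m}&=1+aC_F\,c(\rho),
\end{aligned}
$$

where

$$
\begin{aligned}
j(\rho)&=2\log^2\bar\rho-3\log\bar\rho+7-\tfrac{2\pi^2}{3}+2\int_0^1dz\,(z^{\rho-1}-1)\Big[P(z)\log\big(\bar\rho z(1-z)\big)+1-z\Big],\\
c(\rho)&=4\log^2\bar\rho-4\log\bar\rho+\tfrac{5\pi^2}{6}-2\int_0^1dz\,(z^{\rho-1}-1)\,P(z)\,\big[1+2\log(1-z)\big].
\end{aligned} \tag{4.10}
$$

Both functions are bounded for $\rho\ge1$. At large $\rho$, $j\to\pi^2/3$ and $c\to4+\pi^2/6$.

We evolve every factor to $\mu=m$. If $\mu_s\gg m$, then $\Xi=1$. If $\mu_s\ll m$, Eq. (2.8) shows that $\Xi$ changes the running to $n_l$ flavours and supplies the factor $(\mu_s^2/m^2)^F$. For $\mu_s\sim m$, these two forms differ from the exact one by $\mathcal O(a^2)$ terms without large logarithms. We arrive at

$$
\boxed{\;\log\tilde\sigma^{\rm NNLL}(N,M)=E_H+E_J+E_D(N)+E_D(\rho)+a(m/\bar\rho)\,C_F\,r_1(t,M),\;} \tag{4.11}
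$$

with $\rho=M+\xi N$ and

$$
\begin{aligned}
E_H&=a(Q)\,C_F\Big(\frac{7\pi^2}{3}-16\Big)-\int_{m^2}^{Q^2}\frac{d\mu^2}{\mu^2}\Big[A\log\frac{Q^2}{\mu^2}-2B-f\Big],\\
E_J&=a(\mu_s)\,C_F\,j(\rho)+\int_{\mu_s^2}^{m^2}\frac{d\mu^2}{\mu^2}\Big[A\log\frac{\mu^2}{\mu_s^2}+f-\hat\gamma(\rho)\Big]+F_0\min\Big(0,\log\frac{\mu_s^2}{m^2}\Big),\\
E_D(\rho)&=C_F\Big[a(m)\,c(\rho)-\frac{5\pi^2}{6}\,a(m/\bar\rho)\Big]+\int_{m^2/\bar\rho^2}^{m^2}\frac{d\mu^2}{\mu^2}\Big[g-A\log\frac{\bar\rho\mu}{m}\Big]+F_0\log\bar\rho .
\end{aligned} \tag{4.12}
$$

The coupling and the anomalous dimensions have $n_f$ flavours above $m$ and $n_l$ below. The coupling runs at three loops and is matched at two loops at $\mu=m$. The function $A$ is needed at three loops, and $B$, $f$, $g$ and $\hat\gamma$ at two.

For $\mu_s<m$, we have also changed the flavour number in $\hat\gamma$ and in $j-\pi^2/3$. This is allowed because both fall like $1/\rho$ up to logarithms, while $\log(m^2/\mu_s^2)\le2\log\bar\rho$. The error is a bounded $\mathcal O(a^2)$ term.

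Let $L$ be any of the large logarithms, with $aL\lesssim1$. The terms omitted from Eq. (4.11) are of three kinds:

- two-loop boundary values, including $r_2$, which are bounded;
- three-loop non-cusp and rapidity terms, of order $a^3L$;
- four-loop cusp terms, of order $a^4L^2$.

All are $\mathcal O(a^2)$. Equation (4.11) is therefore NNLL accurate, uniformly in $t$ and $M$.

### 4.4 The single-inclusive spectrum

Setting $M=1$ gives

$$
\tilde\sigma(N)=H\,D(N)\,\mathcal J(N,1+\xi N)\,D(1+\xi N)\;\Xi\;R . \tag{4.13}
$$

This shows why the two limits do not commute. If $\xi\to0$ first, the fragmentation function of the unobserved antiquark is evaluated at its first moment, where the flavour sum rule sets it to one. If $N\to\infty$ first, the same function is evaluated at a large moment and has its own Sudakov logarithms.

For $t\to0$, Eq. (4.11) is the massless-scheme resummation. For $t\gg1$ and any $M$, its first-order term is

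$$
aC_F\left[-2\log^2\frac N\rho+4(1+\log\xi)\log(\bar N\bar\rho)-6\log\xi-8+\frac{4\pi^2}{3}+r_\infty(\kappa)\right]. \tag{4.14}
$$

At $M=1$ we have $\rho\simeq\xi N$ and $\kappa\to0$, and this becomes

$$
\frac{\alpha_sC_F}{\pi}\left[2(1+\log\xi)\log\bar N+\frac12\log^2\xi-\frac12\log\xi+\frac{\pi^2}2-1\right]. \tag{4.15}
$$

This is the massive-scheme result quoted in [13], including the double logarithm of the mass and the constant.

There is also a check at two loops. For $t\gg1$, the $F_0$ terms in Eq. (4.12) add up to $F_0\log(1/\xi)$, the rapidity logarithm of the massive form factor [20]. Above all three soft scales, the integrands in $E_J+E_D(N)+E_D(\rho)$ add up to $-\Gamma_0$, where

$$
\Gamma_0=A\log\frac1\xi-4C_Fa+a^2C_F\Big[C_A\Big(8\zeta_2-8\zeta_3-\frac{196}{9}\Big)+\frac{40}{9}\,n_l\Big]. \tag{4.16}
$$

This is the known small-mass limit of the two-loop massive cusp anomalous dimension [20,25].

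### 4.5 Exact mass dependence

At fixed $\xi$, away from the pair threshold, the massive scheme has a single soft scale $\mu_b=2e^{-\gamma_E}/\sqrt{b^2}$, with $b^2=4[NM+\xi(N-M)^2]/Q^2$. Its NNLL form is

$$
\log\tilde\sigma_m=\log\frac{\sigma_B}{\sigma_0}+a(m)\,h(\xi)-\int_{\mu_b^2}^{m^2}\frac{d\mu^2}{\mu^2}\,\Gamma+a(\mu_b)\,C_F\,\mathcal S(\eta_1,\eta_2). \tag{4.17}
$$

Here $\sigma_B$ is the massive Born cross section. The function $h$ is the one-loop correction from the $\overline{\rm MS}$-subtracted massive form factors at $\mu=m$ [26], and $\Gamma$ is the two-loop massive cusp anomalous dimension [25]. The soft constant $\mathcal S$ is computed in Appendix B.

Let $\tilde\sigma_{m,0}$ be Eq. (4.17) with each ingredient replaced by its small-mass form:

$$
\sigma_B\to\sigma_0,\quad h\to C_F\Big(-2\log^2\xi-6\log\xi-8+\frac{8\pi^2}{3}\Big),\quad\Gamma\to\Gamma_0,\quad\mu_b\to\mu_s,\quad \mathcal S\to\mathcal S_0,
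$$

with $\mathcal S_0$ given in Eq. (B.3). Then define

$$
\tilde\sigma^{\rm matched}=\tilde\sigma^{\rm NNLL}\;\frac{\tilde\sigma_m}{\tilde\sigma_{m,0}} . \tag{4.18}
$$

As $\xi\to0$, the ratio tends to one up to $\mathcal O(\xi)$ times logarithms, for every $M\le N$. At fixed $\xi$ and large $N$, Eq. (4.11) equals $\log\tilde\sigma_{m,0}$ up to $\mathcal O(a^2)$. Equation (4.18) thus reduces to Eq. (4.11) at small mass and to the full massive scheme at finite mass.

## 5 Conclusions and Outlook

We have resummed the mass and soft logarithms in the joint energy distribution of a heavy quark and antiquark. To all orders, the large logarithms induced by the recoil mass follow from the replacement $M\to M+\xi N$ in the massless-scheme formula, together with the decoupling of heavy-quark loops. The remainder is bounded. With its one-loop value, Eq. (4.4), we obtain the NNLL formula (4.11) and its exact-mass extension (4.18).

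The results are at parton level and require $m/\bar N\gg\Lambda_{\rm QCD}$, with at least one large moment. We have treated one massive flavour. Thresholds of other quarks can be placed in the coupling as in [13], but we do not claim NNLL accuracy for their effects.

We have made no numerical study. The $B\bar B$ energy correlations of [3] and the charm ratio discussed in [13] are natural applications. At the next logarithmic order, the only ingredient specific to the recoil-mass transition is the function $r_2(t,M)$.

## Appendix A: NNLL coefficients

We expand each anomalous dimension as $X=\sum_kX_ka^k$, for $n$ active flavours and $T_F=1/2$. From [27],

$$
\begin{aligned}
A_1&=4C_F,\qquad A_2=4C_F\Big[\Big(\tfrac{67}{9}-2\zeta_2\Big)C_A-\tfrac{10}{9}n\Big],\\
A_3&=4C_F\Big[C_A^2\Big(\tfrac{245}{6}-\tfrac{268}{9}\zeta_2+\tfrac{22}{3}\zeta_3+\tfrac{44}{5}\zeta_2^2\Big)+C_An\Big(-\tfrac{209}{27}+\tfrac{40}{9}\zeta_2-\tfrac{28}{3}\zeta_3\Big)\\
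&\qquad\qquad+C_Fn\Big(8\zeta_3-\tfrac{55}{6}\Big)-\tfrac{4}{27}n^2\Big],\\
B_1&=3C_F,\\
B_2&=C_F^2\Big(\tfrac32-12\zeta_2+24\zeta_3\Big)+C_FC_A\Big(\tfrac{17}{6}+\tfrac{44}{3}\zeta_2-12\zeta_3\Big)-C_Fn\Big(\tfrac13+\tfrac83\zeta_2\Big).
\end{aligned}
$$

The soft anomalous dimensions are [28,7]

$$
\begin{aligned}
f_1&=0, & f_2&=C_FC_A\Big(\tfrac{808}{27}-\tfrac{22}{3}\zeta_2-28\zeta_3\Big)+C_Fn\Big(\tfrac43\zeta_2-\tfrac{112}{27}\Big),\\
g_1&=2C_F, & g_2&=C_FC_A\Big(18\zeta_3-\tfrac{110}{27}-\tfrac13\zeta_2\Big)-C_Fn\Big(\tfrac{4}{27}+\tfrac23\zeta_2\Big).
\end{aligned}
$$

The non-logarithmic terms of Eq. (4.16) equal $-f-2g$.

Finally, $\gamma_1(\rho)=2C_F\int_0^1dz\,(z^{\rho-1}-1)P(z)$. The coefficient $\gamma_2$ is the moment of the two-loop time-like kernel for the quark-minus-antiquark combination [29].

## Appendix B: Soft function with massive lines

We work in the rest frame of $b$. There $h$ and $\bar h$ have rapidities $\eta_1$ and $-\eta_2$, with $\cosh\eta_i=p_i\cdot b/(m\sqrt{b^2})$.

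For a gluon of rapidity $Y$, the squared eikonal current is $(T_1+T_2)^2/k_T^2$, where $T_1=\tanh(\eta_1-Y)$ and $T_2=\tanh(\eta_2+Y)$. The measurement weight is $\exp(-\sqrt{b^2}\,k_T\cosh Y)$. Integrating over $k_T$ gives the bare one-loop term

$$
aC_F\,\frac{(\mu^2e^{\gamma_E})^\epsilon}{\Gamma(1-\epsilon)}\;2\,\Gamma(-2\epsilon)\int dY\,(T_1+T_2)^2\,\big(b^2\cosh^2Y\big)^{\epsilon}. \tag{B.1}
$$

After subtracting the pole and setting $\mu=\mu_b$, this equals $aC_F\,\mathcal S$, with

$$
\mathcal S(\eta_1,\eta_2)=-\int_{-\infty}^\infty dY\,(T_1+T_2)^2\,\log(4\cosh^2Y). \tag{B.2}
$$

For small $\xi$, we have $e^{2\eta_1}=N/(\xi\rho)\gg1$ and $e^{2\eta_2}=1+\kappa$. The shift formula predicts that $\mathcal S$ tends to the one-loop term of $S^{(n_l)}S_f(m/\bar N)S_f(m/\bar\rho)R$ at $\mu=\mu_s$, namely

$$
\mathcal S_0=\sum_{i=1,2}\big(4\eta_i-4\eta_i^2\big)-\frac{4\pi^2}{3}+r_\infty(\kappa). \tag{B.3}
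$$

We check this in two steps.

First let both rapidities be large, and write $\log(4\cosh^2Y)=2|Y|+2\log(1+e^{-2|Y|})$. The second term is localized near $Y=0$, where $T_1+T_2\to2$, and it contributes $-2\pi^2/3$. The first term contributes $4\eta_i-4\eta_i^2-\pi^2/3$ from each side. The sum agrees with Eq. (B.3) at $\kappa=\infty$.

Next keep $\eta_2$ finite, set $T_1=1$ in the derivative, and substitute $u=e^{2(\eta_2+Y)}$. Then

$$
\frac{\partial\mathcal S}{\partial\eta_2}=-8\int_0^\infty\frac{u\,du}{(1+u)^3}\,\log\frac{(1+\kappa+u)^2}{(1+\kappa)\,u}
=4-8\eta_2+\frac8\kappa-\Big(\frac{16}{\kappa}+\frac{8}{\kappa^2}\Big)\log(1+\kappa). \tag{B.4}
$$

By Eq. (4.7), this equals $\partial\mathcal S_0/\partial\eta_2$. Equation (B.3) therefore holds for all $\kappa$, which confirms Eq. (4.8) independently of Sec. 3.
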